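\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\define}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
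\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Arc spaces and Hodge numbers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kontsevich, $K$-equivalent smooth complex projective varieties have the same Hodge numbers. In positive characteristic this is an open question, which has a positive answer if singularities can be resolved. Without that assumption, we prove it in dimension at most eight for $K$-equivalences dominated by a smooth variety, and in dimension at most six for arbitrary $K$-equivalences, including all birational maps of Calabi--Yau varieties. In every dimension, we prove it when the exceptional locus is small or the exceptional divisor has simple normal crossings, and we show that the outer layers of the Hodge diamond are always preserved. The proof filters the integral motives of the two varieties by a common stratification of their arc spaces, and extends certain Hodge numbers to additive invariants of the strata.
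\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field $k$. We compare two objects attached to $X$: the \emph{Hodge numbers} $h^{i,j}(X)=\dim H^j(X,\Omega^i_X)$, and the \emph{arc space} $J_\infty X$, whose points are the morphisms $\Spec k[[t]]\to X$. They meet in the study of $K$-equivalence. A \define{$K$-equivalence} between $X$ and another smooth projective variety $Y$ is a diagram of birational morphisms
\[
 X \xleftarrow{\ f\ } Z \xrightarrow{\ g\ } Y,
\]
with $Z$ normal and projective, such that $K_{Z/X}=K_{Z/Y}$. Every birational map between varieties with trivial canonical bundle gives one. The classical definition asks that $Z$ be smooth, which over $\mathbb{C}$ is no restriction. Kontsevich proved, by integrating over arcs, that $K$-equivalent complex varieties have the same Hodge numbers \cite{Kon,DL}.

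De Fernex and Mere ask whether this holds in characteristic $p>0$ \cite{dFM}. The change of variables formula is still available there, and it gives equality of $\ell$-adic Betti numbers. But Hodge numbers are sensitive to $p$-torsion, and they are not known to extend additively to the open and singular varieties that occur in a motivic integral. Annala, Satriano and Sundbo construct such an extension, and so answer the question, assuming that every variety over $k$ has a projective resolution. Unconditionally, they treat birational Calabi--Yau varieties of dimension at most four \cite{ASS}.

We start from the point of view of Anderson and Stapledon \cite{AS}. Since $J_\infty X$ is homotopy equivalent to $X$, a stratification of $J_\infty X$ filters the cohomology of $X$ itself, and strata can be carried across a birational map. They work over $\mathbb{C}$, with strata that each contribute one equivariant class, and they ask for a version of their theory over other fields \cite[\S\S5, 11]{AS}. We allow arbitrary strata and record their integral motives. This leads to our main theorem.

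\bigskip\noindent{\bf Theorem~\ref{t:main}.} {\em
Let $X\leftarrow Z\to Y$ be a $K$-equivalence, with exceptional divisor $E\subset Z$, and let $r\geq 2$ be the codimension of $f(E)$ in $X$. Let $c=r$. If $Z$ is smooth, one may take $c=r+1$; if moreover $E$ has simple normal crossings, one may take any $c\geq1$. Then $h^{i,j}(X)=h^{i,j}(Y)$ whenever
\[
 i<c, \qquad\text{or}\qquad j\leq c, \qquad\text{or}\qquad (i,j)=(c,c+1).
\]}

\noindent{\bf Corollary~\ref{c:main}.} {\em
All Hodge numbers of $X$ and $Y$ agree in each of the following cases:
\begin{enumerate}[(a)]
\item $n\leq 6$, or more generally $\dim f(E)\leq n/2+1$;
\item $Z$ is smooth, and $n\leq 8$ or more generally $\dim f(E)\leq n/2+2$;
\item $Z$ is smooth and $E$ has simple normal crossings.
\end{enumerate}}
\bigskip

\noindent
Thus, with the classical definition of $K$-equivalence, Kontsevich's theorem holds in every characteristic up to dimension eight. We do not settle the question in general; \S\ref{s:final} explains what is missing.

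The proof has two independent parts. In \S\ref{s:arcs} we show that the motives of $X$ and $Y$ are built from the same pieces, in two different orders (Theorem~\ref{t:filtration}). The piece coming from a stratum of codimension $d$ is a $d$-fold Tate twist. In \S\S\ref{s:weights}--\ref{s:additive} we show that the Hodge numbers listed in Theorem~\ref{t:main} extend additively to the category generated by smooth projective varieties and by $c$-fold twists of \emph{arbitrary} smooth varieties (Theorem~\ref{t:additive}). The main point is to get finite numbers out of varieties which may have no smooth compactification. We do so by keeping only those classes which come from one smooth projective variety and are detected on another. The gain from $r$ to $r+1$ has a separate source. When $Z$ is smooth, the motive of an exceptional divisor is controlled, to first order, by those of $Z$ and $X$, however singular the divisor may be.

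As an application, in \S\ref{s:snc} we prove Batyrev's formula \cite{Bat} for the Hodge polynomial of a smooth variety in every characteristic.

Several ingredients are due to others. Additive invariants with values in Chow motives go back to Gillet and Soul\'e \cite{GS}, and we use Bondarko's formulation by weight structures \cite{Bon}. Its application to Hodge numbers in characteristic $p$ is the method of \cite{ASS}; over $\mathbb{C}$, torsion in the cohomology of $K$-equivalent varieties is treated in \cite{SS}. The truncation in \S\ref{s:weights} is part of the slice filtration of Huber and Kahn \cite{HK}, and our use of it is modelled on the birational motives of Kahn and Sujatha \cite{KS}. The action of correspondences on Hodge cohomology is due to Chatzistamatiou and R\"ulling \cite{CR}, who used it to prove the birational invariance of $h^{0,j}$. Other categorical versions of the change of variables formula appear in \cite{Zar,Zha}. The facts we quote are collected in \S\ref{s:motives}.

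\medskip\noindent
{\it Notation and conventions.} The field $k$ is algebraically closed, of any characteristic. Varieties are integral, except that the auxiliary smooth projective varieties $P$ and $Q$ may be disconnected. Motives and Chow groups have integer coefficients. A \define{thick} subcategory is a full triangulated subcategory closed under direct summands. We ignore the trivial case $E=\emptyset$.

\section{Motives and correspondences}\label{s:motives}

We work in Voevodsky's idempotent complete triangulated category $DM=DM^{\mathrm{eff}}_-(k)$; see \cite{MVW}. Write $M(V)$ for the motive of a smooth variety $V$, and $L\tw{r}=L(r)[2r]$. For a finitely generated field $F$ over $k$ and $r\geq 0$, set
\[
 H^i_r(F,L)=\varinjlim_V\ \Hom(M(V)\tw{r},L[i]),
\]
where $V$ runs over the dense open subsets of a smooth model of $F$. None of the following standard facts requires resolution of singularities.

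\begin{enumerate}[(M1)]
\item A Zariski locally trivial bundle of affine spaces induces an isomorphism of motives. If $T\subset V$ is closed and smooth of pure codimension $r$, there is a Gysin triangle $M(V\setminus T)\to M(V)\to M(T)\tw{r}$, natural for open immersions \cite{MVW,Deg}.
\item If $Q$ is smooth and projective, then $\Hom(M(V)\tw{r},M(Q)[i])$ is zero for $i>0$, and is $\CH_{\dim V+r}(V\times Q)$ for $i=0$. Under this identification, morphisms act by pullback of cycles, Gysin maps and transposes of finite surjections act by pushforward, and for projective varieties composition is composition of correspondences \cite[Lecture 19]{MVW}, \cite{Deg}.
\item The functor $L\mapsto L\tw{1}$ is fully faithful \cite{Voe}.
\item Write $L\leq a$ if the cohomology sheaves of $L$ vanish in degrees greater than $a$; equivalently, $H^i_0(F,L)=0$ for all $F$ and all $i>a$. Then $M(V)\leq 0$, and $H^0_0(F,M(V))$ is generated by the closed points of $V_F$. If $L\leq a$, then $L\tw{1}\leq a-1$ and $\uHom(\Z\tw{1},L)\leq a+1$ \cite{MVW}.
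\end{enumerate}

\noindent
(The last two bounds hold because $\Z\tw{1}=\mathbb{G}_m[1]$ and because $\P^1_F$ has Nisnevich cohomological dimension one.)

\begin{definition}
Let $\TT_d$ be the thick subcategory generated by all $M(V)\tw{r}$ with $V$ smooth and $r\geq d$. Let $\RR_\infty$ be the thick subcategory generated by the motives of smooth projective varieties, and let $\RR_d$ be the one generated by $\RR_\infty$ and $\TT_d$.
\end{definition}

\noindent
Since $M(P)\tw{1}$ is a summand of $M(P\times\P^1)$, we have $\RR_d\tw{1}\subseteq\RR_{d+1}$.

\begin{example}\label{e:snc}
By (M1), the complement of a simple normal crossings divisor in a smooth projective variety has its motive in $\RR_\infty$. If $V'$ is the complement of the zero section in a line bundle on $V$, there is a triangle $M(V')\to M(V)\to M(V)\tw{1}$. So $M(V)\in\RR_\infty$ implies $M(V')\in\RR_\infty$.
\end{example}

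\begin{lemma}\label{l:coniveau}
Let $V$ be a smooth variety.
\begin{enumerate}[(a)]
\item If $T\subset V$ is closed of codimension at least $d$, the cone of $M(V\setminus T)\to M(V)$ lies in $\TT_d$.
\item Suppose $H^i_r(F,L)=0$ for all $F$ and all $r<d$. Then every map $M(V)\to L[i]$ vanishes on the complement of a closed subset of codimension at least $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), stratify $T$ by smooth varieties and apply (M1). For (b), suppose the map vanishes off a closed subset $T$ of codimension at least $r$, where $r<d$; we begin with $T=V$ and $r=0$. After removing a closed subset of codimension greater than $r$ from $V$, we may assume that $T$ is smooth of pure codimension $r$. The map then factors through some $M(T)\tw{r}\to L[i]$, which by hypothesis vanishes on a dense open subset of $T$. So the original map vanishes off a subset of codimension at least $r+1$, and we continue by induction.
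\end{proof}

\begin{theorem}[{Bondarko \cite[\S4.3, \S\S5.2--5.3]{Bon}}]\label{t:bondarko}
Let $\HH$ be a small full additive subcategory of $DM$, closed under summands, with $\Hom(A,B[i])=0$ for all $A,B\in\HH$ and $i>0$. Then the Grothendieck group of the thick subcategory generated by $\HH$ is the direct sum Grothendieck group of $\HH$.
\end{theorem}

\begin{theorem}[{Chatzistamatiou--R\"ulling \cite{CR}}]\label{t:cr}
Let $V$ be smooth, let $Q$ be smooth and projective, and let $r\geq0$. A class $\gamma\in\CH_{\dim V+r}(V\times Q)$ induces linear maps
\[
 \gamma^*\colon H^j(Q,\Omega^i)\to H^{j-r}(V,\Omega^{i-r}),
\]
additive in $\gamma$, with the following properties.
\begin{enumerate}[(a)]
\item They commute with pullback and with proper pushforward in the smooth variety $V$. For $r=0$, they make Hodge cohomology a functor on smooth projective varieties and correspondences.
\item If $\gamma$ is supported on $T\times Q$, where $T\subset V$ has codimension at least $d$, then $\gamma^*=0$ whenever $\min(i,j)<r+d$.
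\end{enumerate}
\end{theorem}

\noindent
In (b), the case $j<r+d$ holds because $H^{j-r}_T(V,\Omega^{i-r})=0$. The case $i<r+d$ is \cite[Proposition~3.2.2]{CR} when $r=0$. For general $r$, push $\gamma$ forward along $V\times\{\mathrm{pt}\}\hookrightarrow V\times\P^r$; this pushforward is split injective on Hodge cohomology.

\section{Arc spaces and birational maps}\label{s:arcs}

For background on jet schemes, see \cite{EM}. If $V$ is smooth, the truncation maps $J_{m+1}V\to J_mV$ are Zariski locally trivial bundles of affine spaces. Write $\psi_m\colon J_\infty V\to J_mV$ for the projection. By a \define{cylinder} we mean a subset $C=\psi_m^{-1}(S)$, where $S\subseteq J_mV$ is locally closed; equivalently, $C$ is the difference of two quasi-compact open sets. We give $C$ and $S$ their reduced structures, and call $S$ a \define{model} of $C$. The cylinder is the inverse limit of its models. We call it smooth or irreducible if its models are, and its codimension is that of $S$ in $J_mV$. If $C$ is smooth, then $M(C):=M(S)$ does not depend on the model, by (M1).

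Fix a $K$-equivalence $X\xleftarrow{f}Z\xrightarrow{g}Y$. Since $X$ is smooth, the exceptional locus of $f$ is a divisor, namely the support of $K_{Z/X}$. The same holds for $g$, so $f$ and $g$ have the same exceptional locus $E$. We regard $U=Z\setminus E$ as an open subset of $X$ and of $Y$; in each, its complement has codimension at least two.

Write $Z$ as the blow-up of an ideal $\fa\subseteq\OO_X$. After removing the divisorial part of $\fa$, its zero set is exactly $X\setminus U$, so $\fa\OO_Z=\OO_Z(-D)$ for a Cartier divisor $D$ with support $E$. Choose $\fb\subseteq\OO_Y$ and $D'$ in the same way. For $e\geq0$, let $\Cont^e(\fa)\subseteq J_\infty X$ be the locally closed subscheme whose points with values in a ring $R$ are the arcs along which $\fa$ generates the ideal $(t^e)\subseteq R[[t]]$. We use the same notation on $Y$ and $Z$.

\begin{lemma}\label{l:contact}
The map $f$ induces an isomorphism of schemes $\Cont^e(D)\to\Cont^e(\fa)$.
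\end{lemma}

\begin{proof}
The element $t^e$ is a nonzerodivisor in $R[[t]]$, so this is the universal property of the blow-up.
\end{proof}

It follows that
\[
 W_{e,e'}=\Cont^e(D)\cap\Cont^{e'}(D')\subseteq J_\infty Z
\]
is also a locally closed subscheme of both $J_\infty X$ and $J_\infty Y$. Its underlying set is a cylinder in each, and the two notions of a cylinder contained in $W_{e,e'}$ agree. Since $D$ and $D'$ have the same support, for each $e$ only finitely many $W_{e,e'}$ are nonempty, and likewise for each $e'$.

\begin{lemma}\label{l:transport}
Let $C\subseteq W_{e,e'}$ be an irreducible cylinder. Whether $C$ is smooth, and if so its motive $M(C)$, does not depend on whether it is viewed in $J_\infty X$, in $J_\infty Y$, or (when $Z$ is smooth) in $J_\infty Z$. If $C$ is smooth, then
\[
 \codim(C,J_\infty X)=\codim(C,J_\infty Y).
\]
When $Z$ is smooth, both equal $\codim(C,J_\infty Z)+\ord_\gamma K_{Z/X}$, for any $\gamma\in C(k)$.
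\end{lemma}

\begin{proof}
Write $C=\varprojlim S_m=\varprojlim S'_m$, using the models in two of the arc spaces, and suppose the $S_m$ are smooth. All models are of finite type, so there are morphisms
\[
 S'_{m_3}\to S_{m_2}\to S'_{m_1}\to S_{m_0}
\]
in which the composite of two consecutive arrows is a truncation map. The first such composite has local sections, so $S'_{m_1}$ is locally a retract of a smooth variety. It is therefore formally smooth, hence smooth. Both composites induce isomorphisms of motives, so all three arrows do.

Now let $\gamma\in C(k)$. The generic point of $\gamma$ maps to $U$, so $\gamma^*T_U$ is an $n$-dimensional vector space over $k((t))$. It contains the lattices $\Lambda_X=\gamma^*T_X$ and $\Lambda_Y=\gamma^*T_Y$, which are the tangent spaces at $\gamma$ to $J_\infty X$ and $J_\infty Y$. The two resulting embeddings of the tangent space $T_\gamma C$ in $\gamma^*T_U$ agree, because both restrict a first order deformation of $\gamma$ to $\Spec k((t))$. As $C$ is smooth, its codimensions are $\dim_k\Lambda_X/T_\gamma C$ and $\dim_k\Lambda_Y/T_\gamma C$. Their difference is the relative index of $\Lambda_X$ and $\Lambda_Y$. On the normal variety $Z$, the line bundles $f^*\omega_X$ and $g^*\omega_Y$ are the same subsheaf of the rational $n$-forms. Hence $\det\Lambda_X=\det\Lambda_Y$, and the index is zero. When $Z$ is smooth, the lattice $\gamma^*T_Z$ has colength $\ord_\gamma K_{Z/X}$ in $\Lambda_X$, which gives the last assertion.
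\end{proof}

\begin{definition}
A \define{common stratification} is a partition of each $W_{e,e'}$ into finitely many smooth irreducible cylinders $C_\alpha$, ordered so that the union of any initial segment is open in $W_{e,e'}$. We require $W_{0,0}=J_\infty U$ to be a single stratum $C_0$. We write $d_\alpha$ for the codimension of $C_\alpha$ in $J_\infty X$, and set $N_\alpha=M(C_\alpha)\tw{d_\alpha}$.
\end{definition}

\noindent
Common stratifications exist, by generic smoothness and noetherian induction on a model of $W_{e,e'}$. The next theorem plays the role of the bijection of bases in \cite[\S5]{AS}.

\begin{theorem}\label{t:filtration}
Fix a common stratification and an integer $c\geq0$. Only finitely many strata have $d_\alpha\leq c$. There is a finite chain of maps
\[
 0=M_0\to M_1\to\cdots\to M_l=M(X)
\]
whose cones are the objects $N_\alpha$ with $d_\alpha\leq c$, each occurring once, together with objects of $\TT_{c+1}$. The same is true of $M(Y)$, with the same $N_\alpha$.
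\end{theorem}

\begin{proof}
The codimension of the closed cylinder $\{\ord\fa>L\}$ tends to infinity with $L$ \cite[\S5]{EM}. Choose $L$ so that it exceeds $c$. The complementary open set is the union of the finitely many strata with $e\leq L$, and these include all strata with $d_\alpha\leq c$.

Order them first by $e$, then by $e'$, and then by the given order within $W_{e,e'}$. The function $\ord\fa$ is upper semicontinuous on $J_\infty X$. By Lemma~\ref{l:contact}, the function $\ord D'$ is upper semicontinuous on each $\Cont^e(\fa)$. So the union of any initial segment is open in $J_\infty X$.

For large $m$, the images of these unions form an increasing chain of open subsets of $J_mX$. Each is obtained from the previous one by adding a model of one $C_\alpha$, as a smooth closed subvariety of codimension $d_\alpha$. The last has complement of codimension greater than $c$. Since $M(J_mX)=M(X)$, the statement for $X$ follows from (M1) and Lemma~\ref{l:coniveau}(a). For $Y$, exchange the roles of $e$ and $e'$, and use Lemma~\ref{l:transport}.
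\end{proof}

\section{Weights modulo coniveau}\label{s:weights}

Fix $c\geq1$. For $N\in DM$, set $\overline N=\uHom(\Z\tw{c+1},N)$, and define $sN$ by the triangle
\begin{equation}\label{e:slice}
 \overline N\tw{c+1}\to N\to sN.
\end{equation}
By (M3), $s$ is a triangulated functor which kills $\TT_{c+1}$. Moreover, $\Hom(L\tw{c+1},sN)=0$ and $\Hom(sL,sN)=\Hom(L,sN)$ for all $L$ and $N$ \cite[\S1]{HK}. In particular, by Lemma~\ref{l:coniveau}(a), the group $\Hom(M(V),sN)$ is unchanged if we remove from $V$ a closed subset of codimension greater than $c$.

Let $\HH$ consist of the summands of finite direct sums of objects of two kinds:
\[
 sM(Q) \text{ with $Q$ smooth and projective},\qquad s(M(S)\tw{c}) \text{ with $S$ smooth}.
\]
Up to isomorphism, $s(M(S)\tw{c})$ depends only on the birational class of $S$.

\begin{proposition}\label{p:heart}
Let $P,Q$ be smooth and projective, and let $S$ be smooth.
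\begin{enumerate}[(a)]
\item For $A,B\in\HH$ and $i>0$, we have $\Hom(A,B[i])=0$.
\item Every map $M(S)\tw{r}\to sM(Q)$ comes from $\CH_{\dim S+r}(S\times Q)$. If a class in $\CH_{\dim P}(P\times Q)$ gives the zero map $M(P)\to sM(Q)$, then it is supported on $T\times Q$ for some $T\subset P$ of codimension greater than $c$.
\item Let $\delta\colon M(P)\to s(M(S)\tw{c})$ be a map. There is an open set $P'\subseteq P$, with complement of codimension greater than $c$, on which $\delta$ is induced by a composite
\[
 M(P')\to M(T)\tw{c}\to M(S)\tw{c}.
\]
Here $T\subset P'$ is closed and smooth of pure codimension $c$, the first arrow is the Gysin map, and the second is given by a finite correspondence from $T$ to $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be $M(Q)$ or $M(S)\tw{c}$. In the first case $\overline N\leq0$, by (M2). In the second, $\overline N=\uHom(\Z\tw{1},M(S))\leq1$, by (M3) and (M4). For $r\leq c$, the group
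\[
 H^i_r(F,\overline N\tw{c+1})=H^i_0(F,\overline N\tw{c+1-r})
\]
therefore vanishes for $i\geq1$, and also for $i=0$ if $N=M(Q)$. From \eqref{e:slice} we get
\begin{equation}\label{e:onto}
 H^i_r(F,N)\to H^i_r(F,sN)\ \text{ is surjective for } i\geq0,\ r\leq c.
\end{equation}
For $r>c$, all the groups $H^i_r(F,sN)$ vanish.

(a) If $i>0$ and $r\leq c$, then $H^i_r(F,N)=0$, by (M2) in the first case and by (M3) and (M4) in the second. So $H^i_r(F,sN)=0$ for all $r$. Lemma~\ref{l:coniveau}(b), with $d>\dim V$, gives $\Hom(M(V),sN[i])=0$ for every smooth $V$. This suffices, as $M(V)\tw{c}$ is a summand of $M(V\times\P^c)$.

(b) Take $N=M(Q)$. Replacing $S$ with $S\times\P^r$, we may assume $r=0$. Given a map $M(S)\to sN$, its composite with $sN\to\overline N\tw{c+1}[1]$ vanishes on an open set $S'$ whose complement has codimension greater than $c$, by Lemma~\ref{l:coniveau}(b). On $S'$ the map thus comes from a cycle on $S'\times Q$, and the closure of this cycle induces the given map. A class giving the zero map $M(P)\to sN$ factors through $\overline N\tw{c+1}$. By the same lemma it vanishes on $(P\setminus T)\times Q$, for some $T$ of codimension greater than $c$. It is then supported on $T\times Q$, by the localization sequence for Chow groups.

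(c) Take $N=M(S)\tw{c}$. For $r<c$ we have $H^0_r(F,N)=0$, by (M3) and (M4), so $H^0_r(F,sN)=0$. Hence $\delta$ vanishes off a closed subset $T$ of codimension at least $c$. After removing a subset of codimension greater than $c$, we may assume $T$ is smooth of pure codimension $c$, and then $\delta$ factors through $M(T)\tw{c}$. By \eqref{e:onto}, (M3) and (M4), the resulting map is given by a finite correspondence on a dense open subset of $T$. Remove the rest of $T$.
\end{proof}

\section{Hodge numbers as additive invariants}\label{s:additive}

We keep the integer $c\geq 1$. The main result of this section is the following.

\begin{theorem}\label{t:additive}
Suppose $i<c$, or $j\leq c$, or $(i,j)=(c,c+1)$. There is a homomorphism $\chi^{i,j}\colon K_0(\RR_c)\to\Z$ which vanishes on $\TT_{c+1}$ and satisfies $\chi^{i,j}(M(P))=h^{i,j}(P)$ for every smooth projective $P$.
\end{theorem}

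We need two lemmas. In both, $S$ is the smooth locus of a normal projective variety $\overline S$, and either $j=c\leq i$ or $(i,j)=(c,c+1)$. We consider classes
\[
 \gamma^*\alpha\in H^{j-c}(S,\Omega^{i-c}),\qquad \gamma\in\CH_{\dim S+c}(S\times Q),\quad \alpha\in H^j(Q,\Omega^i),
\]
where $Q$ is any smooth projective variety. Since $Q$ may be disconnected, these classes form a vector space.

\begin{lemma}\label{l:finite}
The space of all classes $\gamma^*\alpha$ is finite-dimensional.
\end{lemma}

\begin{proof}
The complement of $S$ in $\overline S$ has codimension at least two. A torsion-free coherent sheaf on $\overline S$ embeds in a sum of line bundles, so its sections over $S$ form a finite-dimensional space. This settles the case $j=c$.

In the other case the classes lie in $H^1(S,\OO)$, which may be infinite-dimensional. Choose an alteration $\pi\colon S'\to\overline S$ with $S'$ smooth and projective \cite{dJ}. The pullback of $\gamma$ extends to a cycle on $S'\times Q$. So the image of $\gamma^*\alpha$ in $H^1(\pi^{-1}S,\OO)$ comes from the finite-dimensional space $H^1(S',\OO)$. By the Leray spectral sequence, the kernel of $H^1(S,\OO)\to H^1(\pi^{-1}S,\OO)$ is the kernel of $H^1(S,\OO)\to H^1(S,\pi_*\OO)$, which is a quotient of $H^0(S,\pi_*\OO/\OO)$. Since $\overline S$ is normal, $\pi_*\OO/\OO$ is torsion-free, so this kernel is finite-dimensional too.
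\end{proof}

Fix $\gamma$ and $\alpha$, and let $\rho\colon V\dashrightarrow S$ be a rational map from a smooth variety, not necessarily dominant. Pull $\gamma$ back to a dense open set on which $\rho$ is defined, and extend the result to a class $\gamma_V$ on $V\times Q$. Two choices differ by a class supported over a proper closed subset of $V$. Since $\min(i,j)=c$, Theorem~\ref{t:cr}(b) shows that
\[
 \xi_V=\gamma_V^*\alpha\in H^{j-c}(V,\Omega^{i-c})
\]
is well defined. It is compatible with pullback along any morphism of smooth varieties $V'\to V$ whose image meets the domain of $\rho$.

\begin{lemma}\label{l:vanish}
Suppose $\gamma^*\alpha=0$. Let $V$ be a smooth open subset of a normal projective variety $\overline V$, with complement of codimension at least two. Then $\xi_V=0$ for every $\rho\colon V\dashrightarrow S$.
\end{lemma}

\begin{proof}
The class $\xi_V$ vanishes on the domain of $\rho$. If $j=c$ it is a differential form, so it is zero. Assume from now on that $(i,j)=(c,c+1)$, so that $\xi_V\in H^1(V,\OO)$. We use induction on $\dim V$; dimension zero is trivial.

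Let $V$ be a smooth projective curve. If $\rho$ is constant or $\dim S\leq1$, then $\rho$ is a morphism and we are done. Otherwise we may assume that $V$ is the normalization of its image $C\subset\overline S$. Intersect $\overline S$ with $\dim S-2$ general hypersurfaces of large degree containing $C$. The intersection is a regular surface at the generic point of $C$, and meets $\overline S\setminus S$ in a finite set. Let $\Sigma$ be a resolution of its component through $C$, which is an isomorphism over the regular locus. Then $V$ maps to $\Sigma$, so it suffices to show that $\xi_\Sigma=0$.

This class vanishes on the preimage of $S$. The complement of that preimage consists of finitely many points and curves, and the curves have negative definite intersection matrix because they are contracted. Removing points from a smooth surface is injective on $H^1(\OO)$. Hence $\xi_\Sigma$ maps to zero in $H^1(\Sigma,\OO(G))$, for some effective divisor $G$ supported on the curves, and it is enough to see that $H^0(\OO_G(G))=0$. If $G\neq0$, some component $G_0$ has $G\cdot G_0<0$. The vanishing then follows by induction from
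\[
 0\to\OO_{G-G_0}(G-G_0)\to\OO_G(G)\to\OO_{G_0}(G)\to0.
\]

Now let $\dim V\geq2$. The class $\xi_V$ defines an extension $0\to\OO\to\EE\to\OO\to0$ on $V$, and $\xi_V=0$ exactly when $h^0(\EE)\geq2$. Extend $\EE$ to a reflexive sheaf on $\overline V$, and let $H\subset\overline V$ be a general hypersurface section of large degree. By Bertini's theorems, $H\cap V\subseteq H$ satisfies the hypotheses of the lemma and meets the domain of $\rho$; also $\EE|_H$ is reflexive \cite[\S1.1]{HL}. By induction, $h^0(\EE|_H)=2$. Since $\EE$ has depth at least two at closed points, the Enriques--Severi--Zariski lemma gives $H^1(\overline V,\EE(-H))=0$. Therefore $h^0(\EE)\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:additive}]
Write $h(P)=H^j(P,\Omega^i)$. In all cases $\min(i,j)\leq c$. By Proposition~\ref{p:heart}(b) and Theorem~\ref{t:cr}, maps $sM(P)\to sM(Q)$ therefore induce well-defined maps $h(Q)\to h(P)$, additively and functorially. We extend $h$ to $\HH$ by the usual formula for an intermediate extension. For $A\in\HH$, let $\tilde h(A)$ be the image of
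\[
 \bigoplus_{\gamma\colon A\to sM(Q)}h(Q)\longrightarrow\prod_{\delta\colon sM(P)\to A}h(P),\qquad (\gamma,\alpha)\longmapsto\big((\gamma\delta)^*\alpha\big)_\delta,
\]
where $P$ and $Q$ run over smooth projective varieties. A map $u\colon A'\to A$ acts by $(x_\delta)\mapsto(x_{u\delta'})$, and this makes $\tilde h$ an additive contravariant functor. Evaluation at $\delta=\mathrm{id}$ identifies $\tilde h(sM(P))$ with $h(P)$.

We claim that $\tilde h(A)$ is finite-dimensional for $A=s(M(S)\tw{c})$. We may take $S$ to be the smooth locus of a normal projective variety. By Proposition~\ref{p:heart}(b), each $\gamma$ comes from $\CH_{\dim S+c}(S\times Q)$. By Proposition~\ref{p:heart}(c), each $\delta$ is an integer combination of maps arising from diagrams
\[
 P\xleftarrow{\ \nu\ }\overline V\overset{\rho}{\dashrightarrow}S,
\]
where $\overline V$ is normal and projective, and $\nu$ is finite with image of codimension $c$. Indeed, for each component of the finite correspondence, take the normalization in its function field of the closure of the corresponding component of $T$.

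For such a diagram, put $P^\circ=P\setminus\nu(\Sing\overline V)$ and $V=\nu^{-1}(P^\circ)$. By (M2), the composite $\gamma\delta$ is represented by the closure of $\nu_*\gamma_V$ in $P\times Q$, since the two agree away from a subset of $P$ of codimension greater than $c$. If $\min(i,j)<c$, this cycle acts as zero by Theorem~\ref{t:cr}(b), so $\tilde h(A)=0$.

Otherwise Lemmas~\ref{l:finite} and \ref{l:vanish} apply. The restriction of $(\gamma\delta)^*\alpha$ to $P^\circ$ is $\nu_*\xi_V$. This restriction is injective on $h(P)$, because $j\leq c+1$ and $P\setminus P^\circ$ has codimension at least $c+2$. By Lemma~\ref{l:vanish}, if $\gamma^*\alpha=0$ then $(\gamma\delta)^*\alpha=0$ for every $\delta$. So $\tilde h(A)$ is a quotient of the space in Lemma~\ref{l:finite}, which proves the claim.

Thus $\dim\tilde h$ is finite on $\HH$ and additive on direct sums. By Proposition~\ref{p:heart}(a) and Theorem~\ref{t:bondarko}, it extends to the Grothendieck group of the thick subcategory generated by $\HH$. The functor $s$ sends $\RR_c$ into that subcategory and kills $\TT_{c+1}$. The composite is $\chi^{i,j}$.
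\end{proof}

\section{Hodge numbers of $K$-equivalent varieties}\label{s:main}

We now combine the two halves of the argument.

\begin{theorem}\label{t:main}
Let $X\leftarrow Z\to Y$ be a $K$-equivalence, with exceptional divisor $E\subset Z$, and let $r\geq 2$ be the codimension of $f(E)$ in $X$. Let $c=r$. If $Z$ is smooth, one may take $c=r+1$; if moreover $E$ has simple normal crossings, one may take any $c\geq1$. Then $h^{i,j}(X)=h^{i,j}(Y)$ whenever $i<c$, or $j\leq c$, or $(i,j)=(c,c+1)$.
\end{theorem}

\begin{proof}
It suffices to find a common stratification with $N_\alpha\in\RR_c$ for all $\alpha\neq0$. For then Theorem~\ref{t:filtration} shows that $N_0=M(U)$ also lies in $\RR_c$, since $M(X)$ does. Both chains of that theorem thus lie in $\RR_c$, and Theorem~\ref{t:additive} gives
\begin{equation}\label{e:sum}
 h^{i,j}(X)=\sum_{d_\alpha\leq c}\chi^{i,j}(N_\alpha)=h^{i,j}(Y).
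\end{equation}

\emph{The general case.} Every stratum other than $C_0$ consists of arcs centered on $f(E)$. So $d_\alpha\geq r$, and $N_\alpha\in\TT_r\subseteq\RR_r$.

\emph{The case where $Z$ is smooth.} We must show that $N_\alpha\in\RR_{r+1}$ when $d_\alpha=r$. Let $E_1,\dots,E_b$ be the components of $E$, and put $Z'=Z\setminus\Sing E$ and $E_l'=E_l\cap Z'$. Consider the triangle
\[
 M(U)\to M(Z')\to\bigoplus_l M(E_l')\tw{1}.
\]
Both $U\subset X$ and $Z'\subset Z$ have complement of codimension at least two in a smooth projective variety. So the first two terms lie in $\RR_2$, by Lemma~\ref{l:coniveau}(a). Hence each $M(E'_l)\tw{1}$ lies in $\RR_2$, and
\begin{equation}\label{e:divisor}
 M(E'_l)\tw{r}\in\RR_{r+1}.
\end{equation}
Since $\dim f(E_l)\leq n-r$, the differential of $f$ has corank at least $r-1$ at a general point of $E_l$. So $E_l$ has multiplicity at least $r-1$ in $K_{Z/X}$. By Lemma~\ref{l:transport}, a stratum with $d_\alpha=r$ has codimension at most one in $J_\infty Z$. Its arcs are centered on $E$, so a model of it is a dense open subset of the preimage of some $E_l$ in $J_mZ$. That model is birational to a bundle of affine spaces over $E'_l$. Now (M1), Lemma~\ref{l:coniveau}(a) and \eqref{e:divisor} give $N_\alpha\in\RR_{r+1}$.

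\emph{The case of simple normal crossings.} For $\mu\in\N^b$, let $C_\mu\subseteq J_\infty Z$ be the set of arcs having order $\mu_l$ along $E_l$, for each $l$. Each $W_{e,e'}$ is a finite disjoint union of these smooth cylinders. They are open in it, because every coefficient of $D$ is positive. Their connected components therefore form a common stratification. Let $I=\{l\mid\mu_l>0\}$, and let $E_I^\circ$ be the set of points lying on exactly the $E_l$ with $l\in I$. Taking leading coefficients of local equations presents a model of $C_\mu$ as a bundle of affine spaces over the fiber product, over $E_I^\circ$, of the punctured normal bundles of these $E_l$. By Example~\ref{e:snc}, all $N_\alpha$ lie in $\RR_\infty$.
\end{proof}

\begin{corollary}\label{c:main}
All Hodge numbers of $X$ and $Y$ agree in each of the following cases:
\begin{enumerate}[(a)]
\item $n\leq 6$, or more generally $\dim f(E)\leq n/2+1$;
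\item $Z$ is smooth, and $n\leq 8$ or more generally $\dim f(E)\leq n/2+2$;
\item $Z$ is smooth and $E$ has simple normal crossings.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case Theorem~\ref{t:main} applies with some $c$ such that $n\leq2c+2$. By Serre duality, $h^{i,j}=h^{n-i,n-j}$. Suppose the theorem covers neither $(i,j)$ nor $(n-i,n-j)$. Then $j$ and $n-j$ both exceed $c$, so $n=2c+2$ and $j=c+1$. It follows that $i$ and $n-i$ also both exceed $c$, so $i=c+1$.

The one remaining number is determined by $\sum(-1)^{i+j}h^{i,j}$. By Riemann--Roch this sum is the degree of the top Chern class of the tangent bundle, which is the $\ell$-adic Euler characteristic. The latter is invariant under $K$-equivalence in every characteristic \cite{dFM}.
\end{proof}

\section{Example: normal crossings}\label{s:snc}

In the normal crossings case, the sum \eqref{e:sum} can be evaluated. For a smooth projective $P$, write $\mathrm{Hod}(P)=\sum h^{i,j}(P)u^iv^j$, and put $q=uv$.

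\begin{corollary}\label{c:batyrev}
Let $f\colon Z\to X$ be a birational morphism of smooth projective varieties whose exceptional divisor $E_1\cup\dots\cup E_b$ has simple normal crossings. Write $K_{Z/X}=\sum(a_l-1)E_l$ and $E_J=\bigcap_{l\in J}E_l$, with $E_\emptyset=Z$. Then
\[
 \mathrm{Hod}(X)=\sum_{J\subseteq\{1,\dots,b\}}\mathrm{Hod}(E_J)\prod_{l\in J}\frac{q^{a_l}-q}{1-q^{a_l}}.
\]
\end{corollary}

\begin{proof}
Take $Y=X$ and $g=f$, and compute each coefficient by \eqref{e:sum}, with $c$ large. By Lemma~\ref{l:transport}, the cylinder $C_\mu$ has codimension $\sum a_l\mu_l$ in $J_\infty X$. Twisting the motive of a smooth projective variety by $\tw{1}$ multiplies its contribution by $q$, as one sees from the product with $\P^1$. So by the triangles of Example~\ref{e:snc}, the contribution of $C_\mu$ is
\[
 q^{\sum a_l\mu_l}\,(1-q)^{|I|}\sum_{J\supseteq I}(-q)^{|J\setminus I|}\,\mathrm{Hod}(E_J),
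\]
where $I=\{l\mid\mu_l>0\}$. After summing over $\mu$, the coefficient of $\mathrm{Hod}(E_J)$ is
\[
 \prod_{l\in J}\Big(\frac{(1-q)q^{a_l}}{1-q^{a_l}}-q\Big)=\prod_{l\in J}\frac{q^{a_l}-q}{1-q^{a_l}}.\qedhere
\]
\end{proof}

\begin{remark}
For a single blow-up along a smooth center, this is equivalent to the usual blow-up formula. The corollary needs no factorization of $f$ into such blow-ups and their inverses, and no resolution of any other variety.
\end{remark}

\section{Final remarks}\label{s:final}

The question of de Fernex and Mere remains open for arbitrary $K$-equivalences in dimension at least seven, and for those with $Z$ smooth in dimension at least nine. Our method meets two obstacles. First, to treat $h^{c,j}$ for $j\geq c+2$, one needs analogues of Lemmas~\ref{l:finite} and \ref{l:vanish} for $H^{j-c}(\OO)$, and our proofs are special to $H^1$. Second, and more seriously, we do not know that strata of codimension less than $c$ have motives in $\RR_c$, outside the cases of Theorem~\ref{t:main}.

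The argument does isolate a birational statement which would suffice. Suppose that $M(V)\in\RR_1$ for every smooth $V$. Twisting gives $\TT_d\subseteq\RR_{d+1}$, so all the categories $\RR_d$ coincide, and the proof of Theorem~\ref{t:main} then applies to every $K$-equivalence and every $c$. This hypothesis follows from the existence of smooth projective models, as assumed in \cite{ASS}, but it concerns only birational motives. We do not know how to prove it.

\end{document}
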